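\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmBip}{Theorem~\ref{thm:bip}}
\newtheorem*{thmGen}{Theorem~\ref{thm:gen}}
\newtheorem*{thmShell}{Theorem~\ref{thm:shell}}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{discussion}[thm]{Discussion}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\charact}{char}
\newcommand{\hd}{\operatorname{depth}_{\pi}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\stBip}{Let $G$ be a bipartite graph with edge ideal $I$. Then
$\ara I=\max_\ell \pd_\ell R/I$, the maximum being taken over all primes
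$\ell$.}
\newcommand{\stGen}{Let $I\subseteq R$ be the Stanley-Reisner ideal of a
simplicial complex $\Delta$. Then
\[
\ara I\leq\max\{n-\hd\Delta,\ \lceil n/2\rceil+1\}.
\]
If $\charact\Bbbk=0$ and $\pd R/I\geq n/2+1$, then $\ara I=n-\hd\Delta$.}
\newcommand{\stShell}{Suppose that $\charact\Bbbk>0$. If $I$ is the
Stanley-Reisner ideal of a shellable complex, pure or not, then
$\ara I\leq\pd R/I+1$.}

\title{The Arithmetic Rank of Bipartite Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the arithmetic rank of the edge ideal of every bipartite graph
over an algebraically closed field: it is the largest value taken by the
projective dimension of the quotient as the characteristic varies. This
comes from a bound for square-free monomial ideals of arbitrary height. In
characteristic zero the bound is exact once the projective dimension exceeds
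half the number of variables by at least one. In positive characteristic we
also show that a shellable complex needs at most one equation more than its
projective dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Bbbk$ be an algebraically closed field and $R=\Bbbk[x_1,\ldots,x_n]$.
Let $I\subsetneq R$ be a square-free monomial ideal. Our main example is the
\emph{edge ideal} of a simple graph $G$ on the variables, generated by the
products $xy$ over the edges of $G$. The \emph{arithmetic rank} $\ara I$ is
the least number of polynomials having the same zero set as $I$. For a prime
$\ell$, we write $\pd_\ell R/I$ for the projective dimension of the quotient
defined by the same monomials over $\FF_\ell$.

G.~Lyubeznik proved that $\ara I\geq\pd R/I$~\cite[Proposition~3]{Lyu88},
and K.~Kimura, N.~Terai and K.-i.~Yoshida~\cite{KTY09} asked when equality
holds. Z.~Yan~\cite{Yan00} showed, by means of \'etale cohomology, that it
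can fail. Among bipartite graphs, equality is known for Ferrers graphs
(M.~Barile~\cite{Bar06}) and for forests (Kimura and Terai~\cite{KT13}).
M.~Kummini~\cite[Theorem~1.3]{Kum09} proved it for the unmixed bipartite
graphs whose associated poset embeds in $\mathbb N^2$, and Barile and
A.~Macchia~\cite{BM16} proved it for all Cohen-Macaulay bipartite graphs.
Our first result settles the problem for every bipartite graph.

\begin{thm}
\label{thm:bip}
\stBip
\end{thm}

Thus $\ara I$ does not depend on $\Bbbk$, it can be computed by linear
algebra, and it equals $\pd R/I$ whenever the latter is independent of the
characteristic. This applies to all unmixed bipartite graphs
(Corollary~\ref{cor:unmixed}). In general the difference $\ara I-\pd R/I$
can be arbitrarily large (Example~\ref{ex:rp2}).

The \emph{homotopical depth} $\hd\Delta$ of a simplicial complex $\Delta$ is
the largest integer $d$ such that the link of every face $\sigma$ is
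$(d-|\sigma|-2)$-connected. We deduce Theorem~\ref{thm:bip} from the
following statement.

\begin{thm}
\label{thm:gen}
\stGen
\end{thm}

Nothing is assumed here about the height of $I$ or the dimension of
$\Delta$. This is needed for bipartite graphs, whose edge ideals have height
at most $n/2$, and often much less. We do not know whether the term
$\lceil n/2\rceil+1$ can be dropped. In positive characteristic, part of our
argument works with no numerical hypothesis at all, and gives the next
result.

\begin{thm}
\label{thm:shell}
\stShell
\end{thm}

Upper bounds for $\ara I$ have mostly been obtained by writing down
equations, using the lemma of T.~Schmitt and W.~Vogel~\cite{SV79} or the
determinantal method of Barile and Terai~\cite{BT10}. We instead show that
linear spaces can be added to a zero set, and also removed from it, without
raising the number of equations. The equations that result are usually not
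homogeneous. Adding rests on ideas of N.~Mohan Kumar~\cite{MK78} and of
Barile and Terai. We also use theorems of M.~Boraty\'nski and A.~Suslin on
projective modules.

Section~\ref{sec:prelim} fixes notation and proves the lower bounds. We
remove subvarieties in Section~\ref{sec:remove}. We add linear spaces in
Section~\ref{sec:add}, where Theorem~\ref{thm:shell} is proved.
Section~\ref{sec:complexes} supplies the combinatorics, and
Theorems~\ref{thm:gen} and~\ref{thm:bip} are proved in
Section~\ref{sec:rank}.

\section{Depth and Equations}
\label{sec:prelim}

We write $V(\cdot)$ for zero sets, $D(t)$ for the complement of $V(t)$, and
$\Bbbk[X]$ for the coordinate ring of an affine variety $X$. Varieties are
reduced but need not be irreducible. If $V\subseteq\aff^n$ is closed, then
$\ara V$ is the arithmetic rank of its ideal. We denote by $2^F$ the simplex
on a set $F$, by $z*\Lambda$ the cone over $\Lambda$ with apex $z$, and by
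$\Delta^{(d)}$ the complex of faces of $\Delta$ with at most $d$ vertices.
The empty set is a face. A space is $(-1)$-connected if it is non-empty, and
$j$-connectedness is no condition for $j\leq-2$.

\begin{discussion}
\label{disc:depth}
By Hochster's formula for local cohomology~\cite[Section~5.3]{BH93}, the
depth of the Stanley-Reisner ring of $\Delta$ over a field $K$ is the
largest $d$ such that $\widetilde H_i(\lk\sigma;K)=0$ for all faces $\sigma$
and all $i\leq d-|\sigma|-2$. Hence, by the Auslander-Buchsbaum formula,
\[
\pd R/I\leq\max_\ell\pd_\ell R/I\leq n-\hd\Delta .
\]
If $I$ is the edge ideal of $G$, then $\Delta$ is the complex of independent
sets of $G$, and its links are the independence complexes of induced
subgraphs.
\hfill\qedsymbol
\end{discussion}

\begin{lemma}
\label{lem:bipDepth}
If $I$ is the edge ideal of a bipartite graph, then
$\max_\ell\pd_\ell R/I=n-\hd\Delta$.
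\end{lemma}

\begin{proof}
Let $\Lambda$ be a link in $\Delta$. Suppose that
$\widetilde H_i(\Lambda;\FF_\ell)=0$ for all $\ell$ and all $i\leq j$, so
that the integral homology vanishes in the same range. We must show that
$\Lambda$ is $j$-connected. By the Hurewicz theorem, it is enough to see
that $\pi_1(\Lambda)$ is free when $\Lambda$ is connected. The vertices of
$\Lambda$ split into two faces, which we may take to be non-empty. The
complement in $|\Lambda|$ of either of these two simplices deformation
retracts onto the other. So $|\Lambda|$ is a union of two contractible open
sets, and its fundamental group is free.
\end{proof}

The lower bounds are applications of standard tools. Part~(a) follows the
method of Yan~\cite{Yan00}.

\begin{propn}
\label{prop:lower}
Let $I$ be the Stanley-Reisner ideal of $\Delta$.
\begin{enumerate}
\item For every prime $\ell$, $\ara I\geq\pd_\ell R/I$.
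\item If $\charact\Bbbk=0$, then $\ara I\geq n-\hd\Delta$.
\end{enumerate}
\end{propn}

\begin{proof}
Set $a=\ara I$ and $V=V(I)$.

(a): For $\ell=\charact\Bbbk$ this is Lyubeznik's inequality. Otherwise let
$i=\pd_\ell R/I$, which we may assume to be positive. By Hochster's formula
for Betti numbers,
$\widetilde H^{|\sigma|-i-1}(\Delta|_\sigma;\FF_\ell)\neq0$ for some set
$\sigma$ of variables. Setting the other variables to zero does not raise
$a$, so we may assume that $|\sigma|=n$.

We use \'etale cohomology with coefficients in $\FF_\ell$. The
stratification of $V$ by coordinate tori gives a spectral sequence
\[
E_1^{p,q}=\bigoplus_{F\in\Delta,\ |F|=p}H_c^{p+q}(\mathbb G_m^F)
\ \Longrightarrow\ H_c^{p+q}(V).
\]
The rows $q<0$ vanish, and the row $q=0$ is the augmented cochain complex of
$\Delta$. The finite map that raises all coordinates to the $\ell$th power
acts on row $q$ as multiplication by $\ell^q$. So no differential from
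another row reaches row $0$, and $H_c^{n-i}(V)\neq0$. Hence
$U=\aff^n\setminus V$ has $H_c^{n-i+1}(U)\neq0$, and $H^{n+i-1}(U)\neq0$ by
Poincar\'e duality. Since $U$ is a union of $a$ affine open sets, its
cohomology vanishes above degree $n+a-1$~\cite[Theorem~VI.7.2]{Mil80}. Thus
$i\leq a$.

(b): We may take $\Bbbk=\mathbb C$. For $\sigma\in\Delta$, setting the
variables in $\sigma$ equal to $1$ shows that the zero set
$V'\subseteq\mathbb C^{n-|\sigma|}$ of the Stanley-Reisner ideal of
$\lk\sigma$ is defined by $a$ equations. By a theorem of
H.~Hamm~\cite{Ham71}, the zero set of $a$ holomorphic functions vanishing at
$0\in\mathbb C^m$ meets a small sphere about $0$ in an $(m-a-2)$-connected
space. Taking absolute values of coordinates retracts the intersection of
$V'$ with such a sphere onto a copy of $|\lk\sigma|$. Hence
$\hd\Delta\geq n-a$.
\end{proof}

\begin{lemma}[Boraty\'nski]
\label{lem:nbhd}
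Let $V\subseteq\aff^n$ be closed. If $V$ is the zero set of $r$ regular
functions on a Zariski open neighbourhood of $V$, then $\ara V\leq r$.
\end{lemma}

\begin{proof}
We may take the neighbourhood to be $D(\varphi)$ and the functions to be
polynomials $f_1,\ldots,f_r$. The ideal $\mathfrak a=(f)R_\varphi\cap R$ has
zero set $V$, and the $f_i$ generate $\mathfrak a/\mathfrak a^2$.
Boraty\'nski's theorem (\cite{Bor78}; see also~\cite[Theorem~2.2]{Mur94})
says that $(f_1,\ldots,f_{r-1})+\mathfrak a^{(r-1)!}$ is then a quotient of
a projective module of rank $r$. This module is free by the Quillen-Suslin
theorem.
\end{proof}

The next lemma is a form of the cone construction in~\cite{BT10}. We prove
it with an idempotent, as in~\cite{MK78}.

\begin{lemma}
\label{lem:union}
Let $g_1,\ldots,g_\rho,h,y_1,\ldots,y_\rho,s\in R$, with each
$g_i\in\sqrt{(y_1,\ldots,y_\rho)}$. Then
$\ara\bigl(V(g,h)\cup V(y,s)\bigr)\leq\rho+1$.
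\end{lemma}

\begin{proof}
Choose $N$ with all $g_i^N\in(y)^2$, and put $g_i'=g_i^N+hy_i$. In
$(R/(g'))_h$ the ideal $(y)$ equals its square, so it is generated by an
idempotent $\epsilon$. For large $j$, some $h'\in hR$ represents
$h^j(\epsilon+(1-\epsilon)s)$. The set $V(g',h')$ meets $V(h)$ in $V(g,h)$,
and meets $D(h)$ in $V(y,s)\cap D(h)$. Since $V(y,h)\subseteq V(g,h)$, it is
the required union.
\end{proof}

\section{Removing a Subvariety}
\label{sec:remove}

\begin{discussion}
\label{disc:ops}
By an \emph{elementary operation} on a tuple of ring elements we mean
raising an entry to a positive power, adding to an entry a multiple of
another entry, or applying an invertible matrix over $\Bbbk$. These
operations preserve the zero set.

We will use the following form of Bertini's theorem. Let $f_1,\ldots,f_s$ be
regular functions on an open subset of an affine space, and let
$p_1,\ldots,p_s$ be general polynomials of degree at most one. Then the
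scheme defined by the $f_i+p_i$ is empty or smooth of codimension $s$. This
holds in every characteristic, because the values and first derivatives of
the $p_i$ at a point are arbitrary.
\hfill\qedsymbol
\end{discussion}

\begin{defn}
\label{def:membrane}
Let $B$ be a smooth affine $\Bbbk$-domain, $t\in B$ and
$f=(f_1,\ldots,f_{\rho+1})\in B^{\rho+1}$, with $\rho\geq1$. Let $Z$ be the
variety $V(f)\cap D(t)$. A \emph{membrane} for $(f,t)$ is a closed
subvariety $M\subseteq\Spec B$ in which $M^\circ=M\cap D(t)$ is dense, such
that:
\begin{enumerate}
\item $M^\circ$ is smooth, and its conormal module is free of rank $\rho$;
\item $Z$ is a smooth subvariety of $M^\circ$, and there is a retraction
$M^\circ\to Z$;
\item the ideal of $Z$ in $\Bbbk[M^\circ]$ is generated by a non-zerodivisor
$\lambda$, and is also generated by $f_1,\ldots,f_\rho$;
\item all the $f_i$ vanish on $M\cap V(t)$.
\end{enumerate}
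\end{defn}

A membrane allows us to remove $Z$ from the zero set. We first enlarge $Z$
to $M$, in such a way that a small perturbation has no zero near $M^\circ$.

\begin{propn}
\label{prop:removal}
Let $M$ be a membrane for $(f,t)$, and let $u\in B$ have no zero on
$M^\circ$. Then there exist $f',v\in B^{\rho+1}$ with the following
properties. The tuple $(f',u)$ arises from $(f,u)$ by elementary operations.
For every large $K$ there is $a\in B$ such that
\[
V(f'+t^Kv)\subseteq V(t)\cup V(1+ta).
\]
\end{propn}

\begin{proof}
Let $P\subseteq B$ be the ideal of $M$, so that
$B/P\subseteq(B/P)_t=\Bbbk[M^\circ]$.

\emph{Step 1: making $\rho$ entries vanish on $M$.} On $M$, the common zeros
of $f_1,\ldots,f_\rho$ lie in $Z\cup V(t)$, so $f_{\rho+1}$ vanishes at
them. Therefore $(f_1,\ldots,f_\rho)B/P$ contains a power $f_{\rho+1}^N$. It
also contains $t^j\lambda$ for large $j$. So we can replace the last entry
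by an element $h=f_{\rho+1}^N+\sum_{i\leq\rho}b_if_i$ that equals
$t^j\lambda$ on $M^\circ$. Note that $h$ vanishes on $M\cap V(t)$. All the
$f_i$ vanish on $M\cap V(h)$, so for $i\leq\rho$ we can replace $f_i$ by an
element $g_i=f_i^{N'}+b_i'h$ of $P$.

\emph{Step 2: local equations for $M$.} Let $T$ be the localization of $B_t$
at $1+PB_t$. We claim that there are $\theta_i\in PB_t$ such that the
elements $q_i=g_i-h\theta_i$ satisfy
\begin{equation}
\label{eq:q}
\sqrt{(q_1,\ldots,q_\rho)T}=PT.
\end{equation}
Let $S$ be the $P$-adic completion of $B_t$, and let
$y_1,\ldots,y_\rho\in PB_t$ lift a basis of the conormal module. Since $Z$
is smooth, the map $\Bbbk[Z]\to\Bbbk[M^\circ]$ given by the retraction lifts
to $S$. This gives a homomorphism $\Bbbk[Z][[y]]\to S$. The associated
graded ring of $S$ is $\Bbbk[M^\circ][y]$, and the initial form $t^j\lambda$
of $h$ is a non-zerodivisor in it. So the associated graded ring of $S/hS$
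is $\Bbbk[Z][y]$, and $\Bbbk[Z][[y]]\to S/hS$ is an isomorphism.

Let $q_i\in\Bbbk[Z][[y]]$ correspond to $g_i$. Since $V(g,h)\cap D(t)=Z$
lies in $M$, the $q_i$ generate $(y)$ up to radical. Hence their images in
$S$ generate $PS$ up to radical. Write $g_i-q_i=h\theta_i$ in $S$. Then
$\theta_i\in PS$, because $h$ is a non-zerodivisor modulo $PS$. Now replace
each $\theta_i$ by an element of $PB_t$ congruent to it modulo a high power
of $P$. By Nakayama's lemma this does not change the ideal $(q)S$. As $S$ is
faithfully flat over $T$, we obtain~\eqref{eq:q}.

\emph{Step 3: enlarging $Z$ to $M$.} Choose $b\geq2$ with
$P^{b-1}T\subseteq(q)T$, and a power $\delta$ of $t$ with all
$\delta\theta_i\in B$. Put
\[
g_i'=g_i^b-\delta q_{i+1}\quad(1\leq i<\rho),\qquad
g_\rho'=g_\rho^b-\delta hq_1 .
\]
These elements lie in $P$. Since
$\delta q_{i+1}=\delta g_{i+1}-(\delta\theta_{i+1})h$, the tuple $(g',h)$
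arises from $(g,h)$ by elementary operations, applied to the entries in
increasing order.

Let $\Sigma=T/(g_1',\ldots,g_{\rho-1}')$ and $w=q_1$. In $\Sigma$ we have
$q_2,\ldots,q_\rho\in P\cdot(q)$, so $(q)\Sigma=w\Sigma$ by Nakayama's
lemma. Moreover $g_i^b-q_i^b\in hP^b\Sigma\subseteq hwP\Sigma$. Hence,
modulo $hwP\Sigma$, we have $q_{i+1}\equiv\delta^{-1}q_i^b$ for $i<\rho$,
and $g_\rho^b\equiv cw^\beta$, where $\beta=b^\rho$ and $c$ is a unit. Thus,
for some $\nu\in P\Sigma$,
\begin{equation}
\label{eq:factor}
g_\rho'=cw^\beta-(\delta-\nu)hw=(\nu-\delta)\,w\,(h-z)\quad\text{in }\Sigma,
\qquad\text{where } z=\frac{cw^{\beta-1}}{\delta-\nu}.
\end{equation}
Here $\delta-\nu$ is a unit and $\sqrt{z\Sigma}=P\Sigma$. It follows that
$hz=z^2$ in $\Sigma/(g_\rho')$.

At a point of $M\cap D(h)$, which necessarily lies in $M^\circ$, the factor
$h-z$ is invertible. So $V(g')$ agrees with $M$ near that point. Therefore
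$M\cap D(h)$ is open and closed in $V(g')\cap D(h)$. Let
$\epsilon\in(B/(g'))_h$ be the idempotent that vanishes exactly on $M$. Its
image in $(\Sigma/(g_\rho'))_h$ is $z/h$, since both are idempotents with
the same zero set. Its image in $(B/(g',u))_h$ is $1$, since
$M\cap V(u)\subseteq M\cap V(t)\subseteq V(h)$. Consequently, for large $N$,
there is $h'\in hB$ representing $h^N\epsilon$ such that
\begin{equation}
\label{eq:hprime}
h'\equiv h^N \bmod (g',u)B,\qquad
h'=h^{N-1}z=z^N\ \text{ in }\Sigma/(g_\rho').
\end{equation}
Indeed, any representative satisfies these relations up to $h$-torsion, and
we multiply it by a power of $h$. Set $f'=(g',h')$. By the first relation,
$(f',u)$ arises from $(g',h,u)$ by elementary operations. By construction,
$V(f')\cap D(t)=M^\circ$.

\emph{Step 4: the perturbation.} By~\eqref{eq:hprime} there are
$\gamma_0,\gamma_1\in B$, with $\gamma_0$ a unit in $T$, such that
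$\gamma_0h'-\gamma_1g_\rho'=\gamma_0z^N$ in $\Sigma$. So there is
$\varphi\in1+PB_t$ such that, on $D(t\varphi)$, the function $\gamma_0$ has
no zero and
\[
V(g_1',\ldots,g_{\rho-1}',\ \gamma_0h'-\gamma_1g_\rho')\cap D(t\varphi)
\subseteq M.
\]
Let $v=(0,\ldots,0,\gamma_0,\gamma_1)$, and let $\xi\in D(t)$ be a zero of
$f'+t^Kv$. Then $\gamma_0h'-\gamma_1g_\rho'$ vanishes at $\xi$. If
$\varphi(\xi)\neq0$, then $\xi\in M$. This gives $g_\rho'(\xi)=0$ and hence
$\gamma_0(\xi)=0$, a contradiction. So $\varphi(\xi)=0$.

On the other hand, $\varphi$ and the $f_i'$ have no common zero in $D(t)$.
Hence $t^{K_0}\equiv\sum\alpha_if_i'$ modulo $\varphi B_t$, for some $K_0$
and some $\alpha_i\in B$ that do not depend on $K$. Evaluating at $\xi$, we
find that $\xi$ is a zero of $1+t^{K-K_0}\sum\alpha_iv_i$. For $K>K_0$ this
element has the form $1+ta$.
\end{proof}

Membranes are obtained by sweeping $Z$ along a line and putting the result
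in general position.

\begin{lemma}
\label{lem:embed}
Let $B$ be a polynomial ring in $m=e+\rho+1$ variables, where
$\rho\geq e+1$. Let $t\in B$ and $f\in B^{\rho+1}$. Suppose that the scheme
$Z=\Spec B_t/(f)$ is smooth of dimension $e$, and that $V=V(f,t)$ either
equals $V(t)$ or has dimension at most $e$.

Let $X$ be $Z\times\aff^1$ or $Z\times(\aff^1\setminus\{-1\})$, with
coordinate $\lambda$ on the second factor. Make $\Bbbk[X]$ a $B$-algebra
through a morphism $F_0\colon X\to D(t)$ with $F_0(\xi,0)=\xi$. Suppose that
there are a $B$-subalgebra $C\subseteq\Bbbk[X]$ and elements
$\psi_1,\ldots,\psi_N\in t^2C\cap\lambda\Bbbk[X]$ such that
\[
C\text{ is finite over }B[\psi],\qquad B[\psi]_t=\Bbbk[X],\qquad
f_i\in\sqrt{tC}\ \text{ for all }i.
\]
Then, after applying an invertible matrix over $\Bbbk$ to $f$, the pair
$(f,t)$ has a membrane in $\Spec B_\varphi$, for some $\varphi\in B$ that
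equals $1$ on $V(f)$.
\end{lemma}

\begin{proof}
Extend $F_0$ to $\Spec C$, and let
$F=F_0+\Lambda\psi\colon\Spec C\to\aff^m$, where $\Lambda$ is a general
$m\times N$ matrix over $\Bbbk$. This is the finite map $(F_0,\psi)$
followed by a general linear projection, so $F$ is finite. It restricts to
the inclusion on $Z=Z\times\{0\}$.

The map $(F_0,\psi)$ embeds $X$. So for $F$ to identify two given points of
$X$, or to kill a given non-zero tangent vector, is either impossible or a
condition of codimension $m$ on $\Lambda$. Now $\dim X=e+1$ and $m\geq2e+2$.
Counting dimensions, we see that $F$ is unramified on $X$, and that it
identifies only finitely many pairs of points of $X$, none of which involves
a point of $Z$. If $\dim V\leq e$, then $\dim X+\dim V<m$, and the same
count gives $F(X)\cap V=\varnothing$. (A point of $X$ at which $\psi=0$ is
mapped into $D(t)$.)

Since $\psi_i\in t^2C$, the pull-back of $t$ by $F$ is $t(1+ta)$ for some
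$a\in C$. So $F^{-1}(V(t))$ is the union of $V(tC)=\Spec C\setminus X$,
which is mapped into $V$, and a closed set contained in $X$. Call the image
of the latter $E$. It is closed and lies in $V(t)$. Hence either
$E\subseteq V$, or $E$ is disjoint from $V(f)=V\cup Z$. Choose $\varphi$
equal to $1$ on $V(f)$ and vanishing at the double points of $F$ in $D(t)$.
In the second case, let it also vanish on $E$.

Over $D(t\varphi)$ the map $F$ is finite, injective and unramified, hence a
closed immersion. Its image $M^\circ$ is thereby identified with an open
subset of $X$ containing $Z\times\{0\}$. Let $M$ be its closure in
$\Spec B_\varphi$. Conditions~(b) and~(d) of Definition~\ref{def:membrane}
hold. The cotangent module of $Z$ is stably free, and so therefore are the
cotangent and conormal modules of $M^\circ$. The conormal module has rank
$\rho\geq\dim M^\circ$. By Suslin's cancellation theorem~\cite{Sus77a}, a
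stably free module over an affine $\Bbbk$-algebra is free if its rank is at
least the dimension. This gives~(a).

The $f_i$ generate the ideal $(\lambda)$ of $Z$ in $\Bbbk[M^\circ]$. So
$f/\lambda$ defines a morphism $M^\circ\to\mathbb P^\rho$. As
$\dim M^\circ\leq\rho$ and $\dim Z<\rho$, a general fibre is finite and
misses $Z$. After a linear change of $f$, we may take it to be the fibre
over $(0:\cdots:0:1)$. Multiply $\varphi$ by a polynomial that vanishes on
this fibre and equals $1$ on $V(f)$. Then~(c) holds as well.
\end{proof}

\begin{propn}
\label{prop:subtract}
Let $n\geq2d+2$, and let $V\subseteq\aff^n$ be closed of dimension at most
$d$. Let $L_0\subseteq L$ be linear subspaces of dimensions $d$ and $d+1$,
and let $w\in L\setminus L_0$. Suppose that $t\in R$ vanishes on $V$, is
invariant under translation along $w$, and satisfies
$L\cap V(t)\subseteq V$. If $\ara(V\cup L_0)\leq n-d$, then
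$\ara V\leq n-d$.
\end{propn}

\begin{proof}
Let $r=n-d$ and let $f\in R^r$ define $V\cup L_0$. Let $y_1,\ldots,y_r$ be
linear forms defining $L_0$, with $y_1(w)=1$. Choose $c\geq1$ with all
$(ty_i)^c\in(f)$. Replace $f$ by $f+t^{c+2}p$, with $p$ general as in
Discussion~\ref{disc:ops}. We still have $V(f,t)=V$. The scheme
$Z=\Spec R_t/(f)$ is now empty, in which case we are done, or smooth of
dimension $d$. On its closure $\bar Z$ we have
\begin{equation}
\label{eq:close}
y_i^c\in t^2\,\Bbbk[\bar Z]\qquad(1\leq i\leq r).
\end{equation}

We apply Lemma~\ref{lem:embed} with $X=Z\times\aff^1$,
$F_0(\xi,\lambda)=\xi+\lambda w$, $C=\Bbbk[\bar Z][\lambda]$ and
$\psi_j=t^2\lambda^j$ for $1\leq j\leq N$. The pull-back of $t$ is $t(\xi)$.
By~\eqref{eq:close}, $\bar Z\cap V(t)\subseteq L_0$. So $V(tC)$ is mapped
into $L\cap V(t)\subseteq V$, and $f_i\in\sqrt{tC}$. Writing
$x=\xi+\lambda w$, we see that $C$ is generated over $R$ by $\lambda$, and
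that $R[\psi]_t=\Bbbk[X]$. Also, \eqref{eq:close} gives a relation
$(y_1(x)-\lambda)^c=t^2Q(x-\lambda w)$ with $Q$ a polynomial. For
$N\geq\deg Q$ the right side lies in $R[\psi]$, so $C$ is finite over
$R[\psi]$.

Thus there is a membrane in an open neighbourhood of $V(f)$.
Proposition~\ref{prop:removal}, with $u=t$, gives $r$ functions whose zero
set meets $V(t)$ in $V$ and otherwise lies in some $V(1+ta)$. They define
$V$ in a neighbourhood of $V$, and Lemma~\ref{lem:nbhd} applies.
\end{proof}

\section{Adding a Linear Space}
\label{sec:add}

To add a linear space $L$ by Lemma~\ref{lem:union}, we must arrange that all
the equations but one vanish on $L$. General position achieves this when $L$
is small. For larger $L$ we use Proposition~\ref{prop:removal} inside $L$,
or else the Frobenius map.

\begin{propn}
\label{prop:add}
Let $V\subseteq\aff^n$ be closed with $\ara V\leq r$, where $r\geq3$. Let
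$L$ be a linear subspace of dimension $m\geq n-r+1$. Suppose that $t\in R$
vanishes on $V$, that $L\cap V(t)\subseteq V$, and that $t|_L$ is a monomial
in some linear coordinates on $L$. Assume one of the following:
\begin{enumerate}
\item $m\leq r-1$;
\item $L$ is a coordinate subspace, $t$ is the product of its coordinates,
and $m\leq2r-4$;
\item $\charact\Bbbk=p>0$.
\end{enumerate}
If $L_0$ is $L$ or a hyperplane in $L$, then $\ara(V\cup L_0)\leq r$.
\end{propn}

\begin{proof}
Let $P$ be the ideal of $L$, let $B=R/P$, and let $A$ be the localization of
$R$ at $1+tR$. Call $f\in A^r$ \emph{admissible} if it generates the
extension to $A$ of the ideal of $V$, up to radical. Elementary operations
preserve admissibility. So does adding an element of $t^KA^r$, for $K$ large
in terms of $f$. This follows from Nakayama's lemma, since $t$ lies both in
$\sqrt{(f)}$ and in the Jacobson radical of $A$.

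It suffices to find an admissible $f$ such that
\begin{equation}
\label{eq:goal}
t\in\sqrt{(f_1,\ldots,f_{r-1})A/PA}.
\end{equation}
To see this, note that all the $f_i$ lie in the radical of $(t)$ in $A/PA$.
So we can first replace $f_r$ by some $h=f_r^N+\sum_{i<r}b_if_i$ congruent
to a power $t^c$ modulo $PA$. Then we can replace each other $f_i$ by some
$g_i=f_i^{N'}+b_i'h\in PA$. Since $PA=P+t^KPA$ for every $K$, we may assume
that the $g_i$ and $h-t^c$ are polynomials in $P$. Now $V(g,h)=V\cup J$,
where $J$ is closed and disjoint from $V(t)$, and therefore from $V\cup L$.
As $P$ is generated by $r-1$ elements, Lemma~\ref{lem:union} shows that $r$
polynomials define $V\cup L_0\cup J$. We conclude by Lemma~\ref{lem:nbhd}.

In each case we start from $r$ polynomials defining $V$. Their zero set on
$L$ is $L\cap V(t)$.

(a): The polynomials define a morphism $L\cap D(t)\to\mathbb P^{r-1}$ with
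finite general fibre. After a linear change, the first $r-1$ of them have
finitely many common zeros in $L\cap D(t)$. These lie in some $V(1+ta)$,
which gives~\eqref{eq:goal}.

(b): We may assume that $m\geq r$. Regard $B$ as a subring of $R$, so that
operations with coefficients in $B$ can be applied to tuples over $R$. Put
$\rho=r-2$ and $e=m-r+1$; then $\rho\geq e+1$. Write our tuple as $(f,u)$,
where $f$ has $\rho+1$ entries. From now on we describe only restrictions to
$L$. All entries lie in $tB$, and $u$ has no zero on $V(f)\cap D(t)$. Add to
each $f_i$ the product of $u$ and a general polynomial of degree at most
one. Then $Z=\Spec B_t/(f)$ is either empty, which gives~\eqref{eq:goal}, or
smooth of dimension $e$.

Choose a non-zero polynomial $\chi$ vanishing on $Z$, and weights
$w\in\mathbb Z^m$ for which the monomials of $\chi$ have distinct weights.
Let $X=Z\times(\aff^1\setminus\{-1\})$, put $\mu=1+\lambda$, and define
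$F_0(\xi,\lambda)=(\mu^{w_1}\xi_1,\ldots,\mu^{w_m}\xi_m)$. Since $Z$ lies in
the torus, $\chi$ has at least two terms. The relation
$\chi(\mu^{-w_1}x_1,\ldots,\mu^{-w_m}x_m)=0$ therefore shows that $\mu$ and
$\mu^{-1}$ are integral over $B_t$. For large $j$, the algebra
$C=B[t^j\mu,t^j\mu^{-1}]$ is finite over $B$. Lemma~\ref{lem:embed} applies
with $\psi_1=t^{j+2}(\mu-1)$ and $\psi_2=t^{j+2}(\mu^{-1}-1)$. After a
linear change of $f$, we obtain a membrane $M\subseteq\Spec B_\varphi$. Here
$\varphi\in1+tB$, so $B_\varphi\subseteq A$.

We must still make $u$ invertible on $M^\circ$. Let $\tilde u$ be the
pull-back of $u|_Z$ under the retraction. It is a unit of $\Bbbk[M^\circ]$
congruent to $u$ modulo $\lambda$. Choose $K$ with
$t^K\tilde u\in t\,\Bbbk[M]$, and set
$\omega=t^{-K}f_{\rho+1}^{K+1}\in tB$. Replace $f_{\rho+1}$ by
\[
u'=f_{\rho+1}^{K+1}+t^Ku=t^K(\omega+u).
\]
The difference $u^{K+1}-(-\omega)^{K+1}$ is $\omega+u$ times an element of
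$t^KB$, so it is a multiple of $u'$. Hence we can replace $u$ by
$(-\omega)^{K+1}$. Interchanging the last two entries, we reach
\[
\bigl(f_1,\ldots,f_\rho,(-\omega)^{K+1},\ u'\bigr).
\]
The first $\rho+1$ entries have the same zero set as $f$, so $M$ is a
membrane for them.

On $M$, both $u'$ and $t^K\tilde u$ lie in $t\,\Bbbk[M]$, and their
difference lies in $(f_1,\ldots,f_\rho)\Bbbk[M^\circ]$. So, for large $N$,
\[
(u')^N-(t^K\tilde u)^N\in(f_1,\ldots,f_\rho)\Bbbk[M].
\]
Elementary operations thus turn the last entry into one that equals
$(t^K\tilde u)^N$ on $M^\circ$. Proposition~\ref{prop:removal} now applies.
The elementary operations and the final perturbation that it provides
preserve admissibility, and the resulting tuple satisfies~\eqref{eq:goal}.

(c): Let $R^\infty$ and $B^\infty$ be the perfect closures of $R$ and $B$.
The map $R^\infty\to B^\infty$ is onto, and taking the $p$th root of an
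entry does not change a zero set. Say that a row $v\in(B_t)^r$ is
\emph{realized} if some $r$-tuple over $R^\infty$ with zero set $V$
restricts on $L$ to $(t^{a_1}v_1,\ldots,t^{a_r}v_r)$, with
$a_i\in\mathbb Z[1/p]$. We claim that if $v$ is realized and $\beta\in B_t$,
then $(v_1+\beta v_2,v_2,\ldots,v_r)$ is realized.

Put $w_i=t^{a_i}v_i$. These elements vanish on $L\cap V(t)$, so they lie in
$t^\eta B^\infty$ for some $\eta>0$. Given an integer $K>0$, choose a power
$q$ of $p$ such that $\omega=t^{-K}w_2^q\in t^\eta B^\infty$. For a large
power $q'$ of $p$, we have
\[
\omega+w_1=b\,\bigl(t^K(\omega+w_1)\bigr)^{1/q'},\qquad\text{where }
b=t^{-K/q'}(\omega+w_1)^{1-1/q'}\in B^\infty .
\]
So elementary operations and roots transform the first two entries as
follows:
\begin{align*}
(w_1,w_2)&\to\bigl(w_1,\ t^K(\omega+w_1)\bigr)
\to\bigl(-\omega,\ t^K(\omega+w_1)\bigr)\\
&\to(-\omega,\ t^Kw_1)\to(t^Kw_1,\ t^{-K/q}w_2).
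\end{align*}
If $K$ is large, then $\beta t^{K+a_1-a_2+K/q}\in B^\infty$. Adding this
multiple of the second entry to the first proves the claim.

The ring $B_t$ is a polynomial ring over $\Bbbk$ with some variables
inverted. By a theorem of Suslin~\cite{Sus77b}, elementary matrices act
transitively on the unimodular rows of length $r\geq3$ over such a ring. Our
original tuple restricts to a unimodular row, so $(1,0,\ldots,0)$ is
realized. Raising the entries to a high power of $p$ gives polynomials that
satisfy~\eqref{eq:goal}.
\end{proof}

\begin{thmShell}
\stShell
\end{thmShell}

\begin{proof}
If $\pd R/I\leq1$, then $I$ is principal. So assume that
$r=\pd R/I+1\geq3$. The coordinate subspace of each facet has codimension at
most $r-1$, because the height of an associated prime is at most the
projective dimension. In a shelling, each facet $F$ after the first has a
non-empty subset $\tau$ such that the subsets of $F$ lying in earlier facets
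are exactly those not containing $\tau$. Begin with the subspace of the
first facet. Add the others in order by Proposition~\ref{prop:add}(c),
taking $t=\prod_{i\in\tau}x_i$.
\end{proof}

\section{Homotopy Cohen-Macaulay Complexes}
\label{sec:complexes}

In this section, complexes are finite and their vertices are arbitrary. A
complex has \emph{rank} $d\geq1$ if all its facets have $d$ vertices.
Following D.~Quillen~\cite{Qui78}, such a complex $\Gamma$ is \emph{homotopy
Cohen-Macaulay} if $\hd\Gamma=d$. This property passes to links. If
$\hd\Delta\geq d$, then $\Delta^{(d)}$ is homotopy Cohen-Macaulay of rank
$d$.

\begin{discussion}
\label{disc:steps}
Let $\Gamma$ have rank $d$. Let $H$ be a set of $d+1$ elements,
$\varnothing\neq\tau\subsetneq H$ and $u\in H\setminus\tau$. Suppose that
the subsets of $H$ that belong to $\Gamma$ are exactly those not containing
$\tau$. We call the passage from $\Gamma$ to
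$\Gamma\cup2^{H\setminus\{u\}}$ a \emph{step}, with data $(H,\tau,u)$. After
the step, the same condition holds with $\tau\cup\{u\}$ in place of $\tau$.
So successive steps adjoin all the proper subsets of $H$.

An \emph{extension} of $\Gamma$ is a complex obtained from it by finitely
many steps. It is \emph{external} if $\Gamma$ is an induced subcomplex of
it, that is, if each $\tau$ contains a vertex not in $\Gamma$. The new
vertices of an external extension can be renamed to avoid any given finite
set. Two complexes are \emph{equivalent}, written $\Gamma\sim\Gamma'$, if
they are joined by a sequence of steps and inverse steps.

Extensions of homotopy Cohen-Macaulay complexes are homotopy Cohen-Macaulay.
Indeed, after a step the link of a face $\sigma$ is unchanged, or is a
simplex, or is obtained by gluing a simplex to the old link along a
subcomplex that is contractible or a $(d-|\sigma|-2)$-sphere.
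\hfill\qedsymbol
\end{discussion}

\begin{lemma}
\label{lem:cone}
Let $\Theta\subseteq\Gamma$ be complexes of rank $d$, with $\Theta$
shellable, and let $z$ be a new vertex. Then
$\Gamma\cup(z*\Theta^{(d-1)})$ is an external extension of $\Gamma$.
\end{lemma}

\begin{proof}
Let $F_1,F_2,\ldots$ be a shelling of $\Theta$. Let $\tau_j$ be the least
subset of $F_j$ that lies in no earlier facet, with $\tau_1=\varnothing$.
For each $j$ in turn, adjoin all proper subsets of $H=F_j\cup\{z\}$. Just
before this is done, the subsets of $H$ that are present are those not
containing $\tau_j\cup\{z\}$. So either there is nothing to adjoin, or
Discussion~\ref{disc:steps} applies.
\end{proof}

The proof of the next lemma makes a simplicial map injective by altering it
one vertex at a time. Arguments of this kind are familiar from homological
stability; compare~\cite[Theorem~2.4]{GRW18}.

\begin{lemma}
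\label{lem:hull}
Let $\Gamma$ be homotopy Cohen-Macaulay of rank $d$. Then some external
extension of $\Gamma$ contains a shellable complex $\Theta\supseteq\Gamma$
of rank $d$. Consequently, some external extension contains
$z*\Gamma^{(d-1)}$ for a new vertex $z$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem:cone}. We
prove the first by induction on $d$. For $d=1$, $\Gamma$ is itself
shellable, so let $d\geq2$.

We first show that vertices can be doubled. Let $v$ be a vertex of a
homotopy Cohen-Macaulay complex $\Gamma'$ of rank $d$, and let $\Lambda$ be
its link. By induction, $\Lambda$ has an external extension $\Lambda^+$
containing a shellable complex $\Theta'\supseteq\Lambda$ of rank $d-1$.
Choose its new vertices outside $\Gamma'$. Each step $(H,\tau,u)$ in the
construction of $\Lambda^+$ lifts to a step $(H\cup\{v\},\tau,u)$; here
$\tau\notin\Gamma'$ because $\tau$ contains a new vertex. So
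$\Gamma'\cup(v*\Lambda^+)$ is an external extension of $\Gamma'$. Now apply
Lemma~\ref{lem:cone} to the shellable complex $v*\Theta'$. We obtain an
external extension of $\Gamma'$ with a new vertex $v'$ that is joined to
every face of $(v*\Lambda)^{(d-1)}$. Call $v'$ a \emph{double} of $v$.

Let $\Omega$ be the complex of all sets of at most $d$ vertices of $\Gamma$.
It is shellable of dimension $d-1$. Since $\Gamma$ is $(d-2)$-connected,
there is a continuous retraction $|\Omega|\to|\Gamma|$. By E.~C.~Zeeman's
relative simplicial approximation theorem~\cite{Zee64}, there is a
simplicial retraction $\phi\colon\Theta\to\Gamma$, where $\Theta$ is
obtained from $\Omega$ by repeated stellar subdivisions at faces not in
$\Gamma$. Stellar subdivisions preserve shellability~\cite{PB80}, so
$\Theta$ is shellable.

Take the vertices $w$ of $\Theta$ outside $\Gamma$ one at a time. For each
of them, extend the current target of $\phi$ by a double of $\phi(w)$, and
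redefine $\phi(w)$ to be this double. The map remains simplicial. For if
$\sigma\in\lk_\Theta(w)$, then $\phi(\sigma)$ has at most $d-1$ vertices and
lies in the star of the former image of $w$. At the end, $\phi$ is injective
on vertices and is the identity on $\Gamma$. So it embeds $\Theta$ in an
external extension of $\Gamma$.
\end{proof}

\begin{lemma}
\label{lem:fill}
Let $\Gamma$ be homotopy Cohen-Macaulay of rank $d$, and let $W$ be a finite
set. Then some extension of $\Gamma$ contains $(2^W)^{(d)}$.
\end{lemma}

\begin{proof}
It is enough to adjoin one minimal non-face $\tau\subseteq W$ with
$|\tau|\leq d$. Apply the second assertion of Lemma~\ref{lem:hull} a total
of $j=d+1-|\tau|$ times, always choosing the new vertices outside $W$. Call
the apexes $z_1,\ldots,z_j$. The resulting extension contains
$\sigma\cup\{z_1,\ldots,z_j\}$ for every $\sigma\subsetneq\tau$, and it does
not contain $\tau$. The step $(\tau\cup\{z_1,\ldots,z_j\},\tau,z_j)$ adjoins
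$\tau$.
\end{proof}

\begin{propn}
\label{prop:equiv}
Every homotopy Cohen-Macaulay complex is equivalent to a simplex.
\end{propn}

\begin{proof}
We use induction on the rank $d$ of the complex $\Gamma$, the case $d=1$
being clear. By induction, $\Lambda=\Gamma^{(d-1)}$ is joined to a simplex
$2^F$ by steps and inverse steps. Let $W$ consist of all the vertices that
occur in this sequence. By Lemma~\ref{lem:fill}, $\Gamma$ has an extension
$\Gamma^+\supseteq(2^W)^{(d)}$. Let $z$ be a new vertex. We claim that
\begin{align*}
\Gamma\sim\Gamma^+&\sim\Gamma^+\cup(z*2^F)\sim\Gamma^+\cup(z*\Lambda)\\
&\sim\Gamma\cup(z*\Lambda)\sim z*\Lambda\sim z*2^F .
\end{align*}
The second equivalence is the step $(F\cup\{u,z\},\{z\},u)$, for any
$u\in W\setminus F$. For the third, replace each step $(H,\tau,u)$ between
$\Lambda$ and $2^F$ by $(H\cup\{z\},\tau\cup\{z\},u)$; this is a step
because $H\in\Gamma^+$. The fourth uses the steps from $\Gamma$ to
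$\Gamma^+$, which do not involve $z$. The fifth uses the steps
$(F'\cup\{z\},F',z)$, where $F'$ runs through the facets of $\Gamma$. For
the sixth, replace each step $(H,\tau,u)$ between $\Lambda$ and $2^F$ by
$(H\cup\{z\},\tau,u)$.
\end{proof}

\section{Arithmetic Rank}
\label{sec:rank}

We now realize the steps of Section~\ref{sec:complexes} by linear subspaces
of $\aff^n$.

\begin{thmGen}
\stGen
\end{thmGen}

\begin{proof}
Let $d=\min\{\hd\Delta,\lfloor n/2\rfloor-1\}$ and $r=n-d$. The first
assertion says that $\ara I\leq r$. Every closed subset of $\aff^n$ is
defined by $n$ equations~\cite{EE73}, so we may assume that $d\geq1$, and
also that $I\neq0$. Then $n\geq2d+2$ and $r\geq3$.

By Proposition~\ref{prop:equiv}, $\Delta^{(d)}$ is joined to a simplex by
steps and inverse steps. To each vertex that occurs we assign a vector in
$\Bbbk^n$, in such a way that any $n$ or fewer of these vectors are
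independent and the vertices of $\Delta$ receive their coordinate vectors.
For a complex $\Gamma$ in the sequence, let $V_\Gamma$ be the union of the
spans of its faces. It has dimension $d$.

Consider a step from $\Gamma$ to $\Gamma'$ with data $(H,\tau,u)$. Let $L$
and $L_0$ be the spans of $H$ and $H\setminus\{u\}$, and let $w$ be the
vector of $u$. Then $V_{\Gamma'}=V_\Gamma\cup L_0$. Let $x_\tau$ be the
product of the coordinates on $L$ indexed by $\tau$. For each facet $F$ of
$\Gamma$, the vectors of $F\cup H$ are independent. Since $u\notin\tau$, it
follows that
\[
L\cap V_\Gamma=L\cap(V_\Gamma+\Bbbk w)=\{x_\tau=0\}.
\]
By the Nullstellensatz on $\Bbbk^n/\Bbbk w$, there is a polynomial $t$,
invariant under translation along $w$, that vanishes on $V_\Gamma$ and
restricts on $L$ to a power of $x_\tau$. We have
$\dim L=d+1=n-r+1\leq r-1$. So Propositions~\ref{prop:add}(a)
and~\ref{prop:subtract} show that
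\[
\ara V_\Gamma\leq r\iff\ara V_{\Gamma'}\leq r .
\]
For a simplex, $V_\Gamma$ is a linear space of codimension $r$. Therefore
$\ara V_{\Delta^{(d)}}\leq r$.

It remains to add the faces $F$ of $\Delta$ with $|F|>d$, which we do in
order of increasing size. At the time when $F$ is added, the monomial
$t=\prod_{i\in F}x_i$ vanishes on the current set, and the coordinate
subspace of $F$ meets that set exactly where $t=0$. If $|F|\leq n-2$, then
$|F|\leq2r-4$ and Proposition~\ref{prop:add}(b) applies. If $|F|=n-1$, we
multiply all the equations by the variable not in $F$. This proves that
$\ara I\leq r$.

If $\pd R/I\geq n/2+1$, then $n-\hd\Delta\geq\lceil n/2\rceil+1$ by
Discussion~\ref{disc:depth}. So the second assertion follows from the first
and Proposition~\ref{prop:lower}(b).
\end{proof}

\begin{thmBip}
\stBip
\end{thmBip}

\begin{proof}
Write $I(G)$ for the edge ideal of $G$, $p(G)$ for the maximum in the
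statement, and $N(x)$ for the set of neighbours of a vertex $x$. By
Proposition~\ref{prop:lower}(a), we need only show that
$\ara I(G)\leq p(G)$. We use induction on the number of vertices. Isolated
vertices affect neither side, so we may assume that $G$ is non-empty and has
none.

Suppose first that $G$ has a vertex $y$ whose only neighbour is $x$. Let
$G'$ be obtained by deleting $x$, and $G''$ by deleting $x$ and $N(x)$. Set
$J=(N(x)\setminus\{y\})+I(G'')$. Then $I(G')\subseteq J$ and
\[
V(I(G))=V(I(G'),x)\cup V(J,y).
\]
By induction, both $I(G')$ and $J$ are generated up to radical by
\[
\rho=\max\{p(G'),\ |N(x)|-1+p(G'')\}
\]
elements. So $\ara I(G)\leq\rho+1$ by Lemma~\ref{lem:union}. On the other
hand, $I(G):y=(x)+I(G')$ and $I(G):x=(y)+J$. Taking the colon by a variable
does not increase the projective dimension, over any
field~\cite[Lemma~2.2]{Kum09}. Hence $\rho+1\leq p(G)$.

Now suppose that every vertex has at least two neighbours. Let $V_1$ and
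$V_2$ be the two parts of $G$, with $|V_1|\leq n/2$, and let $\Delta$ be the
independence complex. Choose $y\in V_2$ with $N(y)$ minimal under inclusion,
and set $\sigma=V_1\setminus N(y)$. Deleting $\sigma$ and its neighbours
leaves a complete bipartite graph with both parts non-empty. So
$\lk_\Delta\sigma$ is disconnected, and
\[
\hd\Delta\leq|\sigma|+1\leq|V_1|-1\leq n/2-1 .
\]
Theorem~\ref{thm:gen} and Lemma~\ref{lem:bipDepth} now give
$\ara I(G)\leq n-\hd\Delta=p(G)$.
\end{proof}

Let $G$ be an unmixed bipartite graph without isolated vertices. Label a
perfect matching of $G$ as $x_1y_1,\ldots,x_cy_c$, with the $x_i$ in one
part. Kummini~\cite{Kum09} associates to $G$ the directed graph on
$\{1,\ldots,c\}$ with an arrow from $i$ to $j\neq i$ whenever $x_iy_j$ is an
edge. Its strong components form a poset $\widehat{\mathfrak d}$.

\begin{cor}
\label{cor:unmixed}
For every unmixed bipartite graph, with notation as above,
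\[
\ara I=\pd R/I=c+\max\Bigl\{\sum_{\mathcal Z\in\mathcal B}(|\mathcal Z|-1):
\mathcal B\text{ is an antichain of }\widehat{\mathfrak d}\Bigr\}.
\]
\end{cor}

\begin{proof}
The second equality holds over every field
by~\cite[Corollary~3.7]{Kum09}. The first then follows from
Theorem~\ref{thm:bip}.
\end{proof}

\begin{example}
\label{ex:rp2}
We use a graph of K.~Dalili and Kummini~\cite[Example~4.8]{DK14}. Let $V_1$
be the vertex set of the six-vertex triangulation of the real projective
plane, and let $V_2$ be its set of ten triangles. Join a vertex to each
triangle that does not contain it. By~\cite[Theorem~4.7]{DK14}, the
independence complex of a bipartite graph has the homology of the suspension
of the complex generated by the sets $V_1\setminus N(y)$, for $y\in V_2$.

Apply this to our independence complex $\Delta$ and to its links. The only
reduced integral homology of $\Delta$ is $H_2(\Delta)=\mathbb Z/2$. The link
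of each vertex has the homology of a $2$-sphere, and the link of each edge
is connected. The smallest facets have four vertices. So $R/I$ has depth $3$
in characteristic $2$ and depth $4$ otherwise. Hence $\ara I=13$ for every
$\Bbbk$, whereas $\pd R/I=12$ if $\charact\Bbbk\neq2$. For the disjoint
union of $j$ copies of this graph, the two numbers are $13j$ and $12j$.
\hfill\qedsymbol
\end{example}

\begin{thebibliography}{GRW18}

\bibitem[Bar06]{Bar06}
M.~Barile, \emph{A note on the edge ideals of Ferrers graphs},
arXiv:math/0606353.

\bibitem[BM16]{BM16}
M.~Barile and A.~Macchia, \emph{A note on Cohen-Macaulay graphs}, Comm.
Algebra \textbf{44} (2016).

\bibitem[BT10]{BT10}
M.~Barile and N.~Terai, \emph{Arithmetical ranks of Stanley-Reisner ideals
of simplicial complexes with a cone}, Comm. Algebra \textbf{38} (2010),
3686--3698.

\bibitem[Bor78]{Bor78}
M.~Boraty\'nski, \emph{A note on set-theoretic complete intersection
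ideals}, J. Algebra \textbf{54} (1978), 1--5.

\bibitem[BH93]{BH93}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge University
Press, Cambridge, 1993.

\bibitem[DK14]{DK14}
K.~Dalili and M.~Kummini, \emph{Dependence of Betti numbers on
characteristic}, Comm. Algebra \textbf{42} (2014), 563--570;
arXiv:1009.4243.

\bibitem[EE73]{EE73}
D.~Eisenbud and E.~G. Evans, Jr., \emph{Every algebraic set in $n$-space is
the intersection of $n$ hypersurfaces}, Invent. Math. \textbf{19} (1973),
107--112.

\bibitem[GRW18]{GRW18}
S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli
spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. \textbf{31}
(2018), 215--264.

\bibitem[Ham71]{Ham71}
H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math.
Ann. \textbf{191} (1971), 235--252.

\bibitem[KT13]{KT13}
K.~Kimura and N.~Terai, \emph{Binomial arithmetical rank of edge ideals of
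forests}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1925--1932.

\bibitem[KTY09]{KTY09}
K.~Kimura, N.~Terai, and K.-i.~Yoshida, \emph{Arithmetical rank of
squarefree monomial ideals of small arithmetic degree}, J. Algebraic Combin.
\textbf{29} (2009), 389--404.

\bibitem[Kum09]{Kum09}
M.~Kummini, \emph{Regularity, depth and arithmetic rank of bipartite edge
ideals}, J. Algebraic Combin. \textbf{30} (2009), 429--445;
arXiv:0902.0437.

\bibitem[Lyu88]{Lyu88}
G.~Lyubeznik, \emph{On the arithmetical rank of monomial ideals}, J. Algebra
\textbf{112} (1988), 86--89.

\bibitem[Mil80]{Mil80}
J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press,
Princeton, 1980.

\bibitem[MK78]{MK78}
N.~Mohan Kumar, \emph{On two conjectures about polynomial rings}, Invent.
Math. \textbf{46} (1978), 225--236.

\bibitem[Mur94]{Mur94}
M.~P. Murthy, \emph{Zero cycles and projective modules}, Ann. of Math. (2)
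\textbf{140} (1994), 405--434.

\bibitem[PB80]{PB80}
J.~S. Provan and L.~J. Billera, \emph{Decompositions of simplicial complexes
related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5}
(1980), 576--594.

\bibitem[Qui78]{Qui78}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem[SV79]{SV79}
T.~Schmitt and W.~Vogel, \emph{Note on set-theoretic intersections of
subvarieties of projective space}, Math. Ann. \textbf{245} (1979), 247--253.

\bibitem[Sus77a]{Sus77a}
A.~A. Suslin, \emph{A cancellation theorem for projective modules over
algebras}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 808--811.

\bibitem[Sus77b]{Sus77b}
A.~A. Suslin, \emph{On the structure of the special linear group over
polynomial rings}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977),
235--252.

\bibitem[Yan00]{Yan00}
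Z.~Yan, \emph{An \'etale analog of the Goresky-MacPherson formula for
subspace arrangements}, J. Pure Appl. Algebra \textbf{146} (2000), 305--318.

\bibitem[Zee64]{Zee64}
E.~C. Zeeman, \emph{Relative simplicial approximation}, Proc. Cambridge
Philos. Soc. \textbf{60} (1964), 39--43.

\end{thebibliography}

\end{document}
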